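\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sex}{S^{10}_{\mathrm{ex}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Wrong way maps in ordinary and generalized homology of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under assumptions on homotopy groups, a submanifold $N\subset M$ of codimension $q$ induces a wrong way map $H_*(B\pi_1M)\to H_{*-q}(B\pi_1N)$. We show that the homotopy groups of $M$ need only be finitely generated, instead of zero, if a covering of $M$ satisfies a bound on its homological dimension. This bound is sharp.

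We also determine exactly which multiplicative homology theories have wrong way maps for framed submanifolds when both universal covers are $(q-1)$-connected and $\pi_q(N)\to\pi_q(M)$ is onto: all of them for $q=2$, the complex orientable ones for $q=3$, and only the ordinary ones for $q\ge4$.

Finally, we disprove the relative aspherical conjecture on positive scalar curvature in every codimension $q\ge3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The main result has one version for ordinary homology and one for generalized homology. We state both at once, after fixing notation.

Throughout, $M$ is a closed, connected, smooth manifold and $N\subset M$ is a closed, connected submanifold of codimension $q\ge2$ with normal bundle $\nu$. We write $\Gamma=\pi_1M$, we write $\Lambda$ for the image of $\pi_1N$ in $\Gamma$, and $\bar M$ is the covering of $M$ with fundamental group $\Lambda$. We regard $N$ also as a submanifold of $\bar M$. The Pontryagin--Thom collapse and the Thom isomorphism define a transfer $\tau\colon E_*(M)\to E_{*-q}(N)$. For ordinary homology this uses an orientation of $\nu$, and for an arbitrary spectrum $E$ it uses a framing of $\nu$. A \emph{wrong way map} is a homomorphism which completes the commutative square
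\[\xymatrix{
E_*(M)\ar[rr]^-{\tau}\ar[d]_{c_*} && E_{*-q}(N)\ar[d]^{c_*}\\
E_*(B\Gamma)\ar@{-->}[rr] && E_{*-q}(B\Lambda)}\]
Here and later, classifying maps are denoted by $c$.

\begin{mainthm*}[ordinary version, Theorem~\ref{thm:ordinary}]
Let $\nu$ be oriented over a commutative ring $R$, and let $2\le s\le q$. Suppose that:
\begin{enumerate}
\item[(a)] Every map $S^q\to\bar M$ has intersection number $0\in R$ with $N$.
\item[(b)] The abelian group $\pi_j(M)$ is zero for $2\le j<s$ and finitely generated for $s\le j<q$.
\item[(c)] If $s<q$, then $H_i(\bar M;A)=0$ for all $i\ge\dim N+s$ and all local systems $A$.
\end{enumerate}
Then there is a wrong way map for homology with coefficients in any $R$-module.
\end{mainthm*}

The case $s=q$ contains Engel's theorem \cite{Eng} and its extension by Nitsche, Schick and Zeidler \cite{NSZ}. The cases $s<q$ are new, and for $s=2$ no homotopy group has to vanish. Condition (c) holds, for instance, if $N\to\bar M$ is a homotopy equivalence. The bound in (c) cannot be raised by one, however highly connected the pair $(\bar M,N)$ is, and finite generation cannot be omitted from (b). Both facts are shown in Section~\ref{sec:sharp}.

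For the second version, call a pair with framed normal bundle \emph{admissible} if $\pi_1N\to\pi_1M$ is injective, $\pi_j(M)=0$ for $2\le j<q$, and $\pi_q(N)\to\pi_q(M)$ is onto. These are Engel's assumptions for a trivial normal bundle. Call it \emph{strongly admissible} if also $\pi_j(N)=0$ for $2\le j<q$. A spectrum is \emph{ordinary} if it is equivalent to a product of shifted Eilenberg--Mac Lane spectra.

\begin{mainthm*}[generalized version, Theorem~\ref{thm:classification}]
A ring spectrum $E$ has wrong way maps for all admissible, respectively all strongly admissible, pairs of codimension $q$ if and only if it is as in the following table.
\begin{center}\upshape
\begin{tabular}{l|ccc}
 & $q=2$ & $q=3$ & $q\ge4$\\ \hline
admissible & arbitrary & ordinary & ordinary\\
strongly admissible & arbitrary & complex orientable & ordinary
\end{tabular}
\end{center}
Apart from the entry ``complex orientable'', this is true for all spectra $E$.
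\end{mainthm*}

So in every codimension $q\ge3$ the conclusion of Engel's theorem characterizes ordinary homology. The table comes from a criterion, Theorem~\ref{thm:criterion}, which also covers pairs whose homotopy groups vanish up to any higher degree. More connectivity yields wrong way maps for more theories. But it never yields them for $KO$ in codimension $q\ge3$, nor for complex $K$-theory in codimension $q\ge4$ (Corollary~\ref{cor:higher}).

\paragraph{Application A} The ordinary version gives obstructions to positive scalar curvature. Assume its hypotheses with $R=\IZ$, and let $M$ be oriented. The wrong way map sends $c_*[M]$ to $c_*[N]$. If $\nu$ is trivial, it also sends $c_*(\hat A(M)\cap[M])$ to $c_*(\hat A(N)\cap[N])$.

Two recent preprints prove that a closed, oriented manifold of positive scalar curvature satisfies $c_*[M]=0$ rationally \cite{OAI}, and that $c_*(\hat A(M)\cap[M])=0$ rationally if its universal cover is spin \cite[Theorem~1.1]{MWXYZ}. They are used only for the following consequence:
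\begin{quote}
\emph{The manifold $M$ has no metric of positive scalar curvature if $c_*[N]\ne0$ in $H_*(B\Lambda;\IQ)$. The same holds if $\nu$ is trivial, the universal cover of $M$ is spin, and $c_*(\hat A(N)\cap[N])\ne0$ in $H_*(B\Lambda;\IQ)$.}
\end{quote}

\paragraph{Application B} The failure of $KO$-theory has a geometric counterpart. Suppose that $\nu$ is trivial, $\dim N\ne4$, and $N$ has no metric of positive scalar curvature. He \cite[Conjectures~1.7 and~1.8]{He} conjectured that $M$ has no such metric if $\pi_j(M,N)=0$ for all $j\ge2$, and even if this holds only for $2\le j\le q$. Section~\ref{sec:exotic} disproves both conjectures in every codimension $q\ge3$:
\begin{quote}
\emph{The manifold $M=S^{10}\times\IT^q$ contains a homotopy $10$-sphere $N$ with trivial normal bundle and $\alpha(N)\ne0$ such that $N\to\bar M$ is a homotopy equivalence.}
\end{quote}
The second conjecture fails even for submanifolds with $\hat A(N)\neq0$, by Example~\ref{ex:dimension}.

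\paragraph{Question C} Suppose that $\nu$ is trivial and $N\to\bar M$ is a homotopy equivalence. By Corollary~\ref{cor:aspherical}, a wrong way map in ordinary homology exists if $\pi_j(M)$ is finitely generated for $2\le j<q$, or if $\Lambda$ is normal in $\Gamma$. We could not decide the following:
\begin{quote}
\emph{Does it exist without any such additional assumption?}
\end{quote}

\subsection{Related results by other authors}

The subject goes back to the codimension two obstruction of Hanke, Pape and Schick \cite{HPS}: if $M$ is spin and the pair is admissible with $q=2$, then the Rosenberg index of $N$ obstructs positive scalar curvature on $M$. Application~B shows that this has no analogue for $q\ge3$. Wrong way maps in all codimensions were first constructed by Engel.

\begin{thm*}[\cite{Eng}]
Let $\pi_1N\to\pi_1M$ be injective. A wrong way map in ordinary homology exists if $\nu$ is oriented and $\pi_j(M)=0$ for $2\le j\le q$. It also exists if the pair is admissible.
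\end{thm*}

The closest earlier work is that of Nitsche, Schick and Zeidler. It includes codimension one, which needs no assumption on homotopy groups and which we leave aside. It also contains the following results.

\begin{thm*}[\cite{NSZ}]
Wrong way maps exist in these situations:
\begin{itemize}
\item For ordinary homology, if $\nu$ is oriented, $\pi_j(M)=0$ for $2\le j<q$, and $\pi_q(M)$ is generated by elements of $\pi_q(N)$ on which the Euler class of $\nu$ vanishes.
\item For spin bordism and $KO$, if $q=2$, $M$ is spin and the pair is admissible.
\item For $\mathrm{spin}^c$ bordism and complex $K$-theory, if $q=3$ and the pair is strongly admissible.
\end{itemize}
\end{thm*}

Thus the existence statements in our table are essentially due to \cite{Eng,NSZ}, and our constructions follow their idea of extending the Thom class over $B\Gamma$. The converse statements are new. The authors of \cite{NSZ} name $KO$-transfers in higher codimension as their ultimate goal, and they ask where the precise frontier for the existence of transfers lies. The generalized version of the main theorem answers this question for framed pairs.

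Several other ingredients are classical. Lemma~\ref{lem:comparison} is a relative form of the spectral sequence argument for Poincar\'e duality in fibrations, compare \cite{Got}. The counterexamples of Section~\ref{sec:examples} rest on the Kan--Thurston theorem. Proposition~\ref{prop:EM} is modelled on known criteria for a ring spectrum to be ordinary \cite[Chapter~II]{Rud}. The embedding in Application~B is an instance of Levine's theory of knotted homotopy spheres \cite{Lev}.

\section{Wrong way maps in ordinary homology}

We prove the ordinary version of the main theorem in Section~\ref{sec:descent} and test its hypotheses in Section~\ref{sec:sharp}. Put $n=\dim M$.

\subsection{Descent of the Thom class}\label{sec:descent}

Let $\nu$ be oriented over $R$. We write $\Ind A$ for the module induced from a module $A$ over a subgroup. Thus $\Ind R=R[\Gamma/\Lambda]$, and $H_*(M;\Ind A)=H_*(\bar M;A)$ for every $R\Lambda$-module $A$. Over the tubular neighbourhood $D\nu$, the trivial coset spans a constant subsystem $R\subset\Ind R$. The Thom class therefore defines a class in $H^q(D\nu,S\nu;\Ind R)$, and by excision a class
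\[\theta\in H^q(M;\Ind R).\]

\begin{lem}\label{lem:cap}
If $\theta=c^*\bar\theta$ for some $\bar\theta\in H^q(B\Gamma;\Ind R)$, then a wrong way map exists for coefficients in any $R$-module $V$.
\end{lem}

\begin{proof}
The cap product with $\bar\theta$ maps $H_*(B\Gamma;V)$ to $H_{*-q}(B\Gamma;\Ind V)=H_{*-q}(B\Lambda;V)$. For $z\in H_*(M;V)$, the definition of $\theta$ shows that $\theta\cap z\in H_{*-q}(\bar M;V)$ is the image of $\tau(z)$ under $N\to\bar M$. Hence $\bar\theta\cap c_*z=c_*(\theta\cap z)=c_*\tau(z)$.
\end{proof}

\begin{lem}\label{lem:comparison}
Let $F\to Z\to BG$ be a fibration, let $G'\subset G$ be a subgroup, and let $1\le s\le q$. Suppose that $F$ is $(s-1)$-connected and that $H_j(F;\IZ)$ is finitely generated for $j\le q$. Suppose also that $H^i(Z;\Ind A)=0$ for all $i\le q-s$ and all $RG'$-modules $A$.

Then $H^q(BG;\Ind R)\to H^q(Z;\Ind R)$ is onto.
\end{lem}

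\begin{proof}
For $j\le q$, the functor $H^j(F;-)$ commutes with direct sums. So $H^j(F;\Ind A)$ is a direct sum indexed by $G/G'$, and $G$ permutes the summands accordingly. It is therefore induced from an $RG'$-module $A_j$. In the Serre spectral sequence for $H^*(Z;\Ind A)$ we get
\[E_2^{i,j}=H^i(BG;\Ind A_j)\qquad(j\le q).\]

We claim that $H^i(BG;\Ind A)=0$ for all $A$ and all $i\le q-s$, and we argue by induction on $i$. The differentials ending in position $(i,0)$ start in positions $(i',j)$ with $i'<i$ and $j<i$. These groups vanish by the induction hypothesis, applied to the modules $A_j$. Thus $E_2^{i,0}$ injects into $H^i(Z;\Ind A)=0$, which proves the claim.

The claim gives $E_2^{q-j,j}=0$ for $s\le j\le q$. For $0<j<s$ the same holds by the connectivity of $F$. So only $E_2^{q,0}$ contributes in total degree $q$.
\end{proof}

\begin{thm}\label{thm:ordinary}
Let $\nu$ be oriented over $R$, and suppose that conditions (a), (b) and (c) of the introduction hold for some $2\le s\le q$. Then $\theta$ is pulled back from $B\Gamma$. In particular, there is a wrong way map for coefficients in any $R$-module.
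\end{thm}

\begin{proof}
Attach cells of dimension at least $q+1$ to $M$ so as to kill $\pi_j$ for all $j\ge q$, and call the result $Z$. The obstruction to extending $\theta$ over $Z$ consists of its values on the attaching maps $S^q\to M$ of the $(q+1)$-cells. The coefficients of such a value in $R[\Gamma/\Lambda]$ are the intersection numbers of $N$ with the lifts of the sphere to $\bar M$. They vanish by (a), so $\theta$ extends. If $s=q$, then $Z=B\Gamma$ and we are done.

Let $s<q$. By (b), the universal cover $\widetilde Z$ is $(s-1)$-connected and all its homotopy groups are finitely generated. By Serre's theorem its homology groups are finitely generated too. Let $\IZ^w$ be the orientation system of $M$. For $i\le q-s$, Poincar\'e duality gives
\[H^i(Z;\Ind A)\cong H^i(M;\Ind A)\cong H_{n-i}(\bar M;A\otimes\IZ^w).\]
This group is zero by (c), because $n-i\ge\dim N+s$. Now apply Lemma~\ref{lem:comparison} to $\widetilde Z\to Z\to B\Gamma$ and the subgroup $\Lambda$, and then apply Lemma~\ref{lem:cap}.
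\end{proof}

\begin{cor}\label{cor:aspherical}
Let $\nu$ be oriented over $R$ and let $N\to\bar M$ be a homotopy equivalence. A wrong way map for coefficients in any $R$-module exists in each of the following cases:
\begin{enumerate}
\item The bundle $\nu$ is trivial and $\pi_j(M)$ is finitely generated for $2\le j<q$.
\item Some normal subgroup $\Delta$ of $\Gamma$ is contained in $\Lambda$, and $H_j(\widetilde M/\Delta;\IZ)$ is finitely generated for $j\le q$. This includes the case that $\Lambda$ is normal.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, every sphere in $\bar M$ can be deformed into $N$ and then pushed off $N$. So Theorem~\ref{thm:ordinary} applies with $s=2$.

In the second case, Poincar\'e duality gives $H^i(M;\Ind A)=0$ for $i<q$, as above. Apply Lemma~\ref{lem:comparison} with $s=1$ to $\widetilde M/\Delta\to M\to B(\Gamma/\Delta)$ and the subgroup $\Lambda/\Delta$. It shows that $\theta$ is pulled back from $B(\Gamma/\Delta)$, and hence from $B\Gamma$.
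\end{proof}

\subsection{Sharpness of the hypotheses}\label{sec:sharp}

The pair consisting of $M=S^q$ and a point shows that (a) is needed. For the other two conditions, fix $2\le s<q$. In both examples below, $\nu$ is trivial and $\Lambda=1$. In both, the class $[S^s\times\IT^{q-s}]\in H_q(M)$ has intersection number $\pm1$ with $N$, and it maps to zero in $H_q(B\Gamma)$ because its image factors through $\IT^{q-s}$. So no wrong way map exists.

\begin{example}[The dimension bound]\label{ex:dimension}
Let $r\ge q$, and let $L$ be a closed $r$-connected manifold of dimension $b>r+s$. Put $M=L\times S^s\times\IT^{q-s}$. Choose an unknotted $S^{b-s}$ in a disc of $L$ and two points $t_0\ne t_1$ of the torus. The submanifolds
\[L\times\{*\}\times\{t_0\}\qquad\text{and}\qquad S^{b-s}\times S^s\times\{t_1\}\]
are disjoint and framed, and the second one is null-homologous. Join them by a framed tube to obtain $N\cong L\mathbin{\#}(S^{b-s}\times S^s)$.

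The inclusions of $S^s$ into $N$ and into $\bar M=L\times S^s\times\IR^{q-s}$ are both $r$-connected, so the pair $(\bar M,N)$ is $r$-connected. Condition (a) holds because compact sets can be translated off $N$, and (b) is clear. Condition (c) fails only in the single degree $i=\dim N+s$.

We may take for $L$ a highly connected, almost parallelizable manifold of non-zero signature \cite{KM}. Then $N$ is spin and $\hat A(N)=\pm\hat A(L)\ne0$, while $M$ has positive scalar curvature because of the factor $S^s$.
\end{example}

\begin{example}[Finite generation]
Let $b>q$, put $M=\IT^{q-s}\times\bigl(\IT^{s+b}\mathbin{\#}(S^s\times S^b)\bigr)$, and let $N=S^b$. Then $\bar M$ is homotopy equivalent to an infinite wedge of spheres of dimensions $s$ and $b$. Hence (a) and (c) hold, and $\pi_j(M)=0$ for $2\le j<s$. But $\pi_s(M)$ is not finitely generated.
\end{example}

\section{Generalized setting}

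In this section $\nu$ is framed. We state a general criterion in Section~\ref{sec:criterion}, prove it in Sections~\ref{sec:construction} and~\ref{sec:examples}, and derive the generalized version of the main theorem in Section~\ref{sec:theories}. Section~\ref{sec:exotic} contains Application~B.

\subsection{A criterion for the existence of wrong way maps}\label{sec:criterion}

\begin{defn}[Admissible pairs]
Let $r\ge q$. The pair $(M,N)$ is \emph{$r$-admissible} if $\pi_1N\to\pi_1M$ is injective, $\pi_j(M)=0$ for $2\le j<r$, and $\pi_r(N)\to\pi_r(M)$ is onto. It is \emph{strongly $r$-admissible} if also $\pi_j(N)=0$ for $2\le j<r$.
\end{defn}

For $r=q$ these are the notions of the introduction.

\begin{defn}[Pure maps]
A map of spectra $u$ is \emph{pure} if $u\wedge X$ is injective on homotopy groups for every finite spectrum $X$.
\end{defn}

By passing to colimits, the same then holds for every spectrum $X$. By duality, a pure map $u$ induces an injection on $[X,-]$ for finite $X$. A map with a left inverse is pure.

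For $\ell\ge m$, let $P_\ell S^m$ be the Postnikov section obtained from $S^m$ by attaching cells of dimension at least $\ell+2$ to kill $\pi_j$ for all $j>\ell$. In particular $P_mS^m=K(\IZ,m)$. For a spectrum $E$, the inclusion gives a map
\[u_{m,\ell}\colon E\wedge S^m\longrightarrow E\wedge P_\ell S^m.\]

\begin{thm}\label{thm:criterion}
Let $E$ be a spectrum and let $r\ge q$. Consider one of the following classes of pairs of codimension $q$:
\begin{itemize}
\item the $r$-admissible pairs, where $q\ge3$, and put $u=u_{q,r}$;
\item the strongly $r$-admissible pairs, where $q\ge2$, and put $u=u_{q-1,r-1}$.
\end{itemize}
Then the following holds.
\begin{enumerate}
\item If $u$ has a left inverse, then every pair in the class has a wrong way map.
\item The map $u$ is pure if and only if, for every pair in the class, $c_*\tau$ vanishes on the kernel of $c_*\colon E_*(M)\to E_*(B\Gamma)$. In particular, $u$ is pure if every pair in the class has a wrong way map.
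\end{enumerate}
\end{thm}

\subsection{Construction of the wrong way maps}\label{sec:construction}

The next lemma replaces the cap product of Lemma~\ref{lem:cap}. It is a variant of the usual transfer of a finite covering.

\begin{lem}\label{lem:sum}
Let $p\colon\bar X\to X$ be a covering of a CW complex, and let $h\colon\bar X\to T$ be a map to a pointed CW complex. Suppose that, over each cell of $X$, all but finitely many cells of $\bar X$ are mapped to the base point. Then $h$ determines a homomorphism
\[h_!\colon E_*(X)\longrightarrow\widetilde E_*(\bar X_+\wedge T),\]
compatibly with restriction to subcomplexes of $X$.

Suppose in addition that $X$ is finite and that $h$ maps the complement of a finite subcomplex $C$ to the base point, where $p|_C$ is injective. Then $h_!$ is induced by the map which sends $p(\bar x)$ to $\bar x\wedge h(\bar x)$ for $\bar x\in C$, and all other points to the base point.
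\end{lem}

\begin{proof}
First let $X$ be finite. Choose a finite subcomplex $C\subset\bar X$ whose complement is mapped to the base point. Choose $\phi\colon C\to\IR^k$ such that $|\phi(a)-\phi(b)|>2$ whenever $a\ne b$ and $p(a)=p(b)$. Such pairs $(a,b)$ form a compact set, so a large multiple of an embedding will do. The set
\[D=\{(\bar x,v)\in C\times\IR^k:|v-\phi(\bar x)|\le1\}\]
is compact, and $p$ embeds it into $X\times\IR^k$. Define
\[X_+\wedge S^k\longrightarrow\bar X_+\wedge T\wedge(D^k/\partial D^k)\]
by $(p(\bar x),v)\mapsto\bar x\wedge h(\bar x)\wedge[v-\phi(\bar x)]$ on $D$, and send everything else to the base point. This is continuous, since the formula gives the base point on the frontier of $D$.

Two choices $\phi,\phi'$ are joined by the path $(\cos t\cdot\phi,\sin t\cdot\phi')$ of allowed choices, and enlarging $C$ does not change the map. So the stable homotopy class is well defined and compatible with restriction. If $p|_C$ is injective we may take $k=0$. For general $X$, pass to the colimit over its finite subcomplexes.
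\end{proof}

\begin{prop}\label{prop:construction}
Put $T=P_rS^q$ if $(M,N)$ is $r$-admissible, or put $T=\Sigma P_{r-1}S^{q-1}$ if it is strongly $r$-admissible. For every spectrum $E$ there is a commutative diagram
\[\xymatrix{
E_*(M)\ar[rr]^-{c_*\tau}\ar[d]_{c_*} && \widetilde E_*(B\Lambda_+\wedge S^q)\ar[d]\\
E_*(B\Gamma)\ar[rr] && \widetilde E_*(B\Lambda_+\wedge T)}\]
whose right vertical map is induced by the inclusion $S^q\to T$.
\end{prop}

\begin{proof}
Triangulate $M$ so that $D\nu=N\times D^q$ is a subcomplex. Build $X=B\Gamma$ from $M$ by attaching cells of dimension at least $r+1$, and let $\bar X=B\Lambda$ be the covering which extends $\bar M$. We define a pair of spaces $(T',T_0)$ with $T'/T_0=T$, and a map $h'\colon\bar M\to T'$.

In the first case let $(T',T_0)=(T,*)$, and let $h'$ be the collapse $\bar M\to D^q/S^{q-1}\subset T$ defined by the lifted tube $N\times D^q\subset\bar M$.

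In the second case let $T_0=P_{r-1}S^{q-1}$ and let $T'$ be the unreduced cone on $T_0$. On $N\times D^q$, let $h'$ be the projection to $D^q$, viewed as the cone on $S^{q-1}$. Let $V\subset\bar M$ be the complement of the open tube. The space $T_0$ is simple, so the obstructions to extending $h'\colon\partial V\to T_0$ over $V$ lie in the groups
\[H^{j+1}(V,\partial V;\pi_jT_0)\cong H^{j+1}(\bar M,N;\pi_jT_0),\qquad j\le r-1.\]
They vanish because $(\bar M,N)$ is $r$-connected. So we may extend $h'$ with $h'(V)\subset T_0$.

In both cases we now extend $h'$ over the cells of $\bar X\setminus\bar M$, by induction on their dimension. If the boundary of a cell is mapped into $T_0$, we map the whole cell into $T_0$. This is possible since $\pi_j(T_0)=0$ for $j\ge r$. Otherwise we choose any extension into $T'$. In the second case one exists because $T'$ is contractible. In the first case one exists over a cell of dimension greater than $r+1$, because $\pi_j(T)=0$ for $j>r$. It also exists over an $(r+1)$-cell, because the attaching map is homotopic in $\bar M$ to a map into $N$, on which $h'$ is constant.

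Over each cell of $X$, only finitely many cells fail to be mapped into $T_0$. This is clear over $M$. Inductively, the attaching map of a further cell lies in a finite subcomplex of $X$, over which there are only finitely many exceptional cells. Only finitely many lifts of the attaching map meet these.

Thus Lemma~\ref{lem:sum} applies to the composite $h\colon\bar X\to T'\to T$. By its last assertion, $h_!$ is given on $M$ by the collapse $M_+\to N_+\wedge S^q\to B\Lambda_+\wedge T$.
\end{proof}

The right vertical map in Proposition~\ref{prop:construction} is induced by $u$ or by its suspension. It has a left inverse if $u$ has one, and it is injective if $u$ is pure. This proves part~1 of Theorem~\ref{thm:criterion} and the ``only if'' half of part~2.

\subsection{Realization of the obstructions}\label{sec:examples}

It remains to produce a counterexample whenever $u$ is not pure. As $P_\ell S^1=S^1$, this can only happen for $q\ge3$.

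We use the finite form of the Kan--Thurston theorem \cite{KT,BDH,Mau}: every connected finite complex receives a map from a finite aspherical complex which is an isomorphism on homology with all local coefficients from the target. Equivalently, the homotopy fibre of this map is acyclic.

\begin{lem}\label{lem:KT}
Let $\ell\ge m\ge2$ and suppose that $u_{m,\ell}$ is not pure. Then there are a connected finite complex $Y$ with fundamental group $G$, a map $f\colon Y\to S^m$ and a class $y\in E_*(Y)$ such that:
\begin{itemize}
\item $\pi_j(Y)=0$ for $2\le j\le\ell$,
\item $c_*y=0$ in $E_*(BG)$, and
\item $(c\wedge f)_*y\ne0$ in $\widetilde E_*(BG_+\wedge S^m)$.
\end{itemize}
\end{lem}

\begin{proof}
Up to a shift, every finite spectrum is a retract of $\Sigma^\infty X_+$ for a connected finite complex $X$. So there are such an $X$ and a class $0\ne x\in\widetilde E_*(X_+\wedge S^m)$ which dies in $\widetilde E_*(X_+\wedge P)$, for some finite subcomplex $S^m\subset P\subset P_\ell S^m$. By the natural splitting $E_*(X\times Z)=E_*(X)\oplus\widetilde E_*(X_+\wedge Z)$ for pointed $Z$, we may view $x$ as a class in $E_*(X\times S^m)$ which dies in $E_*(X\times P)$.

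Choose a Kan--Thurston map $Q\to X\times P$ and form the homotopy pullback
\[\xymatrix{Y'\ar[r]\ar[d] & X\times S^m\ar[d]\\ Q\ar[r] & X\times P}\]
The horizontal maps have acyclic homotopy fibres, so they are $E_*$-isomorphisms. The class $y'\in E_*(Y')$ corresponding to $x$ therefore dies in $E_*(Q)$.

The vertical maps have $\ell$-connected homotopy fibres. Hence the inclusion of the skeleton $Q^{(\ell+1)}$ lifts to $Y'$, and the lift is an isomorphism on $\pi_j$ for $j\le\ell$. So we may assume that $Y'$ is obtained from $Q^{(\ell+1)}$ by attaching cells of dimension at least $\ell+1$. Let $Y\subset Y'$ be a finite subcomplex which contains $Q^{(\ell+1)}$ and carries a preimage $y$ of $y'$. Then $\pi_j(Y)=0$ for $2\le j\le\ell$, and $Y\to Q$ is the classifying map. Let $f$ be the projection to $S^m$. The map $BG=Q\to X$ sends $(c\wedge f)_*y$ to $x$, which is not zero.
\end{proof}

Next we replace $Y$ by closed manifolds. We may assume that $Y=\{\rho\le1\}$, where $\rho\colon\IR^d\to[0,\infty)$ is smooth and proper with regular value $1$, and that $f$ is smooth near $Y$. Consider the closed manifold
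\[Y_k=\{(w,v)\in\IR^d\times\IR^{k+1}:\rho(w)+|v|^2=1\}.\]
Up to homotopy over $Y$, it is the boundary of $Y\times D^{k+1}$. The relative cells of $(Y,\partial Y)\times(D^{k+1},S^k)$ have dimension at least $k+1$, so the projection $Y_k\to Y$ is $k$-connected. It has the continuous section $\sigma(w)=(w,0,\dots,0,\sqrt{1-\rho(w)})$. Fix $k\ge r+q+5$.

\begin{proof}[End of the proof of Theorem~\ref{thm:criterion}]
In each case we construct a pair and a class $z\in E_*(M)$ with $c_*z=0$ and $c_*\tau(z)\ne0$.

\emph{Admissible pairs.} Apply Lemma~\ref{lem:KT} with $(m,\ell)=(q,r)$, and put $M=Y_k$ and $z=\sigma_*y$. Then $\pi_j(M)=0$ for $2\le j\le r$, and $c_*z=0$. Let $N$ be the framed preimage of a regular value of a smooth approximation to $M\to Y\to S^q$. It is not empty, since this map is not null-homotopic.

We modify $N$ by ambient framed surgery, which changes the map $M\to S^q$ by a homotopy. Let $i\in\{0,1\}$ and let $S^i\subset N$ be an embedded sphere with a null-homotopy in $M$. Since $q\ge3$, general position turns the null-homotopy into an embedded disc $D^{i+1}$ which meets $N$ only in $S^i$, and leaves $N$ along the first frame vector. The other $q-1$ frame vectors extend to normal fields on the disc, because the Stiefel manifold $V_{q-1}(\IR^{n-i-1})$ is simply connected. Their orthogonal complement thickens the disc to a framed handle, along which we do surgery. Finitely many steps with $i=0$ make $N$ connected and $\pi_1N\to G$ onto. The kernel is then finitely generated as a normal subgroup, since both groups are finitely presented. Finitely many steps with $i=1$ kill it.

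Now $(M,N)$ is $r$-admissible and $\Lambda=\Gamma=G$. The composite $M_+\to N_+\wedge S^q\to BG_+\wedge S^q$ is homotopic to the projection to $Y_+$ followed by $c\wedge f$. Hence $c_*\tau(z)=(c\wedge f)_*y\ne0$.

\emph{Strongly admissible pairs.} Apply Lemma~\ref{lem:KT} with $(m,\ell)=(q-1,r-1)$. Let $\xi_0\in S^{q-1}$ be the base point, and put $a(t)=\exp(1-t^{-2})$ with $a(0)=0$. Define a smooth map
\[g\colon S^{q-1}\times\IR\to\IR^q,\qquad
g(\xi,t)=\begin{cases}a(t)\,\xi & t\ge0,\\ a(t)\,\xi_0 & t\le0.\end{cases}\]
Write points of $Y_{q+k-1}\times\IR$ as $(w,v,v',t)$ with $v\in\IR^q$ and $v'\in\IR^k$, and put
\[\Phi(w,v,v',t)=v-g(f(w),t),\qquad N=\Phi^{-1}(0).\]
Eliminating $v$ identifies $N$ with the set
\[\{(w,v',t):\rho(w)+|v'|^2+a(t)^2=1\}.\]
This is a regular level set: the derivative in $(v',t)$ vanishes only if $v'=0$ and $t=0$, and then $\rho(w)=1$ and $d\rho\ne0$. It follows that $0$ is a regular value of $\Phi$, so $\Phi$ frames $N$. The substitution $t\mapsto\operatorname{sign}(t)a(t)$ is a homeomorphism $N\cong Y_k$ over $Y$.

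We have $|t|\le1$ on $N$, so $N$ embeds in $M=Y_{q+k-1}\times\IR/4\IZ$. Both $N\to Y$ and $Y_{q+k-1}\to Y$ are $k$-connected. Thus the pair is strongly $r$-admissible, with $\Gamma=G\times\IZ$ and $\Lambda=G$. The class $z=\sigma_*y\times[S^1]$ satisfies $c_*z=c_*y\times[S^1]=0$.

Write $S^q=\IR^q/\{|v|\ge\varepsilon\}$ for small $\varepsilon$. Then $c_*\tau$ is induced by the map $M_+\to BG_+\wedge S^q$ given by $c(w)\wedge[\Phi]$, where $t\in[-2,2]$. On the image of $\sigma$ we have $v=0$, so there this map is
\[(w,t)\longmapsto c(w)\wedge[-g(f(w),t)].\]
Collapse the arc $J\subset S^q$ given by the ray through $-\xi_0$. This is a homotopy equivalence, and $-g$ then induces a map $S^{q-1}\wedge S^1\to S^q/J$ of degree $\pm1$. Therefore $c_*\tau(z)$ is, up to sign, the suspension of $(c\wedge f)_*y$. It is not zero.
\end{proof}

\subsection{The homology theories which have wrong way maps}\label{sec:theories}

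We now evaluate the criterion. Ring spectra are associative and unital up to homotopy.

\begin{prop}\label{prop:complex}
For a ring spectrum $E$, the following are equivalent: $u_{2,2}$ is pure; $u_{2,2}$ has a left inverse; $E$ is complex orientable.
\end{prop}

\begin{proof}
A complex orientation $\CP^\infty\to\Sigma^2E$ and the multiplication of $E$ give a left inverse.

Conversely, let $u_{2,2}$ be pure. The stable attaching map $\Sigma^{-1}(\CP^i/S^2)\to S^2$ becomes null in $\CP^\infty$, so by purity it becomes null in $E\wedge S^2$. Hence the suspended unit in $\widetilde E^2(S^2)$ extends over $\CP^i$, for every $i$. By multiplicativity, the Atiyah--Hirzebruch spectral sequences of all $\CP^i$ collapse. So the restrictions $E^*(\CP^{i+1})\to E^*(\CP^i)$ are onto. We can therefore choose the extensions compatibly, and the Milnor sequence gives an extension over $\CP^\infty$.
\end{proof}

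\begin{prop}\label{prop:EM}
For any spectrum $E$ and any $m\ge3$, the following are equivalent: $u_{m,m}$ is pure; $u_{m,m}$ has a left inverse; $E$ is ordinary.
\end{prop}

\begin{proof}
Write $H=H\IZ$. An ordinary spectrum is an $H$-module, and the fundamental class $K(\IZ,m)\to\Sigma^mH$ then gives a left inverse.

Conversely, let $u_{m,m}$ be pure. Call a spectrum $U$ with a unit map $\IS\to U$ \emph{good} if $E\to E\wedge U$ is pure. Smash products of good spectra are good. So are sequential colimits of good spectra along unital maps. A spectrum with a unital map to a good spectrum is good.

The map $\Sigma^{m-3}K(\IZ,3)\to K(\IZ,m)$ shows that $T=\Sigma^{-3}\Sigma^\infty K(\IZ,3)$ is good. Hence so is $U=\operatorname{colim}_iT^{\wedge i}$. This spectrum is connective, and its unit generates $\pi_0U=\IZ$. Let $t\colon U\to H$ be the truncation.

\emph{Step 1: $t$ is onto on mod $p$ homology for every prime $p$.} The group $H_*(H;\IF_p)$ is a subalgebra of the dual Steenrod algebra, and the image of $t_*$ is the subalgebra generated by the image of $H_*(T;\IF_p)$. Let $x,y$ be the degree one generators of the mod $p$ cohomology of $B\IZ/p\times B\IZ/p$. The class $\zeta=\beta(xy)$ lifts to an integral class of degree $3$. So the image of $H_*(T;\IF_p)$ contains the coefficients of $\lambda(\zeta)$, where $\lambda$ is Milnor's multiplicative coaction \cite{Mil}.

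For odd $p$ we have $\zeta=\beta x\cdot y-x\cdot\beta y$ and
\[\lambda(x)=x\otimes1+\sum_{i\ge0}(\beta x)^{p^i}\otimes\tau_i,\qquad\lambda(\beta x)=\sum_{i\ge0}(\beta x)^{p^i}\otimes\xi_i,\]
and likewise for $y$. For $i\ge1$, the coefficients of $(\beta x)^{p^i}y$ and of $\beta x(\beta y)^{p^i}$ in $\lambda(\zeta)$ are $\xi_i$ and $\tau_i-\tau_0\xi_i$.

For $p=2$ we have $\zeta=x^2y+xy^2$ and $\lambda(x)=\sum_{i\geq0} x^{2^i}\otimes\xi_i$. The coefficient of $x^4y$ is $\xi_1^2$. For $i\ge2$, the coefficient of $x^2y^{2^i}$ is $\xi_i+\xi_1\xi_{i-1}^2$.

In both cases these elements freely generate a graded commutative subalgebra. Its Poincar\'e series is that of $H^*(H;\IF_p)=\mathcal A/\mathcal A\beta$, where $\mathcal A$ is the Steenrod algebra. So it is all of $H_*(H;\IF_p)$.

\emph{Step 2: $H\wedge t$ has a section.} By Cartan's computation \cite{Car}, $H_i(H;\IZ)$ is a finite direct sum of groups of prime order for $i>0$. So the $H$-module $H\wedge H$ is a wedge of $H$ and of modules $\Sigma^iH/p$. The inclusion of $H$ lifts to $H\wedge U$ by means of the unit. For an $H$-module $C$, the module maps $\Sigma^iH/p\to C$ are classified by $\pi_{i+1}(C/p)$. By Step~1, the inclusions of the other summands therefore lift as well.

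Consider the cofibre sequence $\bar U\to U\to H\xrightarrow{\kappa}\Sigma\bar U$, where $\bar U$ is $0$-connected. We have shown that $H\wedge\kappa=0$. Hence the composite $H\xrightarrow{\kappa}\Sigma\bar U\to H\wedge\Sigma\bar U$ is null.

\emph{Step 3: $H$ is good.} Choose a cell structure on $H$ with $H^{(0)}=\IS$. It suffices to show that all skeleta are good. This is clear for $H^{(0)}$, so assume it for $H^{(j)}$. The composite
\[H^{(j+1)}\longrightarrow H\xrightarrow{\ \kappa\ }\Sigma\bar U\longrightarrow H^{(j)}\wedge\Sigma\bar U\]
becomes null in $H\wedge\Sigma\bar U$ by Step~2. The fibre of $H^{(j)}\wedge\Sigma\bar U\to H\wedge\Sigma\bar U$ is $(H/H^{(j)})\wedge\bar U$, which is $(j+1)$-connected. So the composite is already null. Consequently $H^{(j+1)}\to H\to H^{(j)}\wedge H$ lifts to $H^{(j)}\wedge U$. The lift is unital, since $H^{(j)}\wedge t$ is an isomorphism on $\pi_0$. As $H^{(j)}\wedge U$ is good, so is $H^{(j+1)}$.

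\emph{Step 4: $E$ is ordinary.} Put $\bar H=H/\IS$. By Step~3 there are short exact sequences
\[0\longrightarrow\pi_iE\longrightarrow H_i(E;\IZ)\longrightarrow\pi_i(E\wedge\bar H)\longrightarrow0.\]
Also by Step~3, the last group embeds in $\pi_i(E\wedge H\wedge\bar H)$. Since $H\wedge\bar H$ is a wedge of shifts of spectra $H/p$, it is a direct sum of cyclic groups of prime order.

An element of order $p$ in $\pi_i(E\wedge\bar H)$ extends over the mod $p$ Moore spectrum. That spectrum is finite, so by purity the extension lifts to $E\wedge H$. Thus the element has a preimage of order $p$, and the sequence splits. By the universal coefficient theorem, a retraction $H_i(E;\IZ)\to\pi_iE$ is realized by a map $E\to\Sigma^iH\pi_iE$. This map is the identity on $\pi_i$, and the product of these maps over all $i$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:classification}
Let $E$ be a spectrum.
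\begin{enumerate}
\item Every admissible pair of codimension $2$ has a wrong way map for $E$.
\item Let $q\ge3$. All admissible pairs of codimension $q$ have wrong way maps for $E$ if and only if $E$ is ordinary.
\item Let $E$ be a ring spectrum. All strongly admissible pairs of codimension $3$ have wrong way maps for $E$ if and only if $E$ is complex orientable.
\item Let $q\ge4$. All strongly admissible pairs of codimension $q$ have wrong way maps for $E$ if and only if $E$ is ordinary.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:criterion} with $r=q$. For $q=2$, admissible pairs are strongly admissible and $u_{1,1}$ is an equivalence. In the other three cases the relevant maps are $u_{q,q}$, $u_{2,2}$ and $u_{q-1,q-1}$, and Propositions~\ref{prop:complex} and~\ref{prop:EM} apply.
\end{proof}

\begin{cor}\label{cor:higher}
Let $r\ge q\ge3$.
\begin{enumerate}
\item If the homotopy groups of $E$ lie in $r-q+1$ consecutive degrees, then all $r$-admissible pairs of codimension $q$ have wrong way maps for $E$.
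\item Some strongly $r$-admissible pair of codimension $q$ has no wrong way map for $KO$.
\item If $q\ge4$, the same is true for every $E$ with $E\wedge KU/p\ne0$ for some prime $p$. This includes $KU$, $KO[\frac12]$ and complex bordism.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that the homotopy of $E$ lies in degrees $b,\dots,b+r-q$. The fibre of $u_{q,r}$ is $(b+r)$-connected, while $E\wedge S^q$ has no homotopy above degree $b+r$. So the map from the fibre is null, and $u_{q,r}$ has a left inverse. This proves part~1.

By Anderson--Hodgkin \cite{AH}, the space $K(\pi,j)$ is $KU/p$-acyclic for $j\ge3$ and finitely generated $\pi$. By induction over the Postnikov tower, $P_\ell S^m$ is $KU/p$-acyclic for $m\ge3$. If $u_{m,\ell}$ is pure, this forces $E\wedge KU/p=0$. Part~3 follows, and so does part~2 for $q\ge4$.

In the same way, $P_\ell S^2\to\CP^\infty$ is a $KU/2$-equivalence. It is then a $KO/2$-equivalence, because $KU$ is the cofibre of the nilpotent map $\eta$ on $KO$. The non-zero class $\eta\in\pi_1(KO/2)$ on the bottom cell dies in $\CP^2$, and hence in $P_\ell S^2$. So $u_{2,\ell}$ is not pure for $KO$, which gives part~2 for $q=3$.
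\end{proof}

\subsection{An exotic sphere in codimension three}\label{sec:exotic}

The group $\Theta_{10}$ of homotopy $10$-spheres is cyclic of order $6$ \cite{KM}. Let $\Sex$ be its element of order two. The $\alpha$-invariant $\Theta_{10}\to KO_{10}=\IZ/2$ is onto, so $\alpha(\Sex)\ne0$ and $\Sex$ has no metric of positive scalar curvature \cite{Hit}.

\begin{prop}\label{prop:exotic}
The manifolds $\Sex\times D^3$ and $S^{10}\times D^3$ are diffeomorphic.
\end{prop}

\begin{proof}
The normal invariant $\Theta_{10}\to\pi_{10}(G/O)$ and the natural map $\pi_{10}^s=\pi_{10}(G)\to\pi_{10}(G/O)$ are isomorphisms of cyclic groups of order $6$. The element of order two in $\pi_{10}^s$ is $\eta\mu$, and it is the stabilization of $\eta_2\circ\mu_3\in\pi_{12}(S^2)$ \cite[Chapter~VII]{Tod}.

View $\eta_2\circ\mu_3$ as a map $\gamma$ from $S^{10}$ to the space of based degree one self-maps of $S^2$. Then $(x,t\xi)\mapsto(x,t\gamma(x)(\xi))$, for $\xi\in S^2$ and $t\in[0,1]$, is a self-equivalence of the pair $(S^{10}\times D^3,S^{10}\times S^2)$. As for any fibre homotopy equivalence, its normal invariant in $[S^{10}\times D^3,G/O]=\pi_{10}(G/O)$ is, up to sign, the image of the stable class of $\gamma$. This is the element of order two. It is also the normal invariant of $\Sex\times D^3\to S^{10}\times D^3$.

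Both $S^{10}\times D^3$ and its boundary are simply connected. By Wall's $\pi$--$\pi$ theorem \cite[Theorem~3.3]{Wal}, homotopy equivalences of pairs onto this manifold are classified up to diffeomorphism by their normal invariants. So the two sources are diffeomorphic.
\end{proof}

For $q\ge3$, Proposition~\ref{prop:exotic} gives embeddings
\[N=\Sex\times\{0\}\subset S^{10}\times D^3\times D^{q-3}\subset S^{10}\times\IT^q=M.\]
The normal bundle of $N$ is trivial, and $N\to\bar M=S^{10}\times\IR^q$ is a homotopy equivalence. The manifold $M$ has a metric of positive scalar curvature and $N$ has none. This proves Application~B.

Moreover, the $KO$-fundamental class of $M$ maps to zero in $KO_*(\IT^q)$, while $c_*\tau$ sends it to $\alpha(\Sex)\ne0$ for every framing of $\nu$. The pair $(M,N)$ has the homotopy type of the standard pair $(S^{10}\times\IT^q,S^{10})$. So in codimension $q\ge3$, no condition on the homotopy type of the pair which the standard pair satisfies can guarantee a wrong way map for $KO$.

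\end{document}
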